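# Singularity categories and Gorenstein projective modules of amalgamated free products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu proved that if two bound quiver algebras are glued at a vertex and the result is finite-dimensional, then its singularity category, its stable category of Gorenstein projective modules and its Gorenstein defect category split as products. We treat amalgamated free products $\Lambda=A*_CB$ of coherent rings under a Tor-independence hypothesis. The ring $C$ may have infinite global dimension, and no finiteness condition is imposed on $\Lambda$. We compute the singularity category of $\Lambda$ and give a necessary and sufficient condition for it to split. Under a purity hypothesis we give such a condition for the defect category, and extend Lu's results on Gorenstein dimension, Gorenstein projective modules and Cohen–Macaulay Auslander algebras. Examples show that neither Tor-independence nor purity can be omitted.

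## 1. Introduction

### 1.1. Previous results

Let $\Lambda$ be obtained from finite-dimensional bound quiver algebras $A$ and $B$ by identifying one vertex of each, with no new relations. Assuming that $\Lambda$ is finite-dimensional, Lu [Lu] proved the following.

- Each of $\mathsf D_{\rm sg}(\Lambda)$, $\underline{\rm Gproj}\,\Lambda$ and $\mathsf D_{\rm def}(\Lambda)$ is the product of the corresponding categories for $A$ and $B$.
- $\Lambda$ is Gorenstein, or CM-finite, if and only if $A$ and $B$ are.
- The Cohen–Macaulay Auslander algebra of $\Lambda$ is glued from those of $A$ and $B$.

Lu and Zhu [LZ] proved that the singularity category and the Gorenstein property are invariant under Brüstle's gluing of vertices, again for finite-dimensional algebras. Later reduction theorems compare a ring with a single subring under finiteness or nilpotence assumptions. They include the results of Qin, Xu, Zhang and Zhou on bounded extensions [QXZZ] (see also [HQW]) and those of Kostas on cleft extensions [Ko].

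For general amalgams, Waldhausen [Wa] and Land–Tamme [LT] studied $K$-theory and perfect complexes. For groups of type $\Phi$ acting on trees, Gómez [Go] described the big stable module category as a homotopy limit. I know of no earlier computation of the singularity category of an amalgam of general rings.

### 1.2. Notation and hypotheses

Modules are left modules unless stated otherwise. For a ring $R$, let $\mathsf D(R)$ be the derived category of all modules. Let $\mathsf D^b(R)$ be the subcategory of objects with bounded cohomology that are isomorphic to right bounded complexes of finitely generated projectives. If $R$ is left coherent, this is the bounded derived category of the category $\operatorname{mod}R$ of finitely presented modules.

Let $\operatorname{Gproj}R$ consist of the cokernels of differentials in totally acyclic complexes of finitely generated projectives. Let $\mathcal G_R\subset\mathsf D^b(R)$ be the thick subcategory it generates. Put
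$$\mathsf D_{\rm sg}(R)=\mathsf D^b(R)/\operatorname{perf}R,\qquad \mathsf D_{\rm def}(R)=\mathsf D^b(R)/\mathcal G_R .$$
For every ring, the canonical triangle functor $\underline{\rm Gproj}\,R\to\mathsf D_{\rm sg}(R)$ is fully faithful [BJO, Theorem 3.1].

The ring $R$ is *CM-finite* if $\operatorname{Gproj}R=\operatorname{add}E$ for some $E$, and *CM-free* if one can take $E=R$. Its *Cohen–Macaulay Auslander ring* is then $\operatorname{End}_R(E)^{\rm op}$, which is well defined up to Morita equivalence.

Let $g(R)$ be the supremum of the flat dimensions of all injective left and right $R$-modules. For noetherian $R$ this is the larger of the two self-injective dimensions. In that case $g(R)<\infty$ means that $R$ is Gorenstein.

A triangle functor is an *equivalence up to summands* if it is fully faithful and every object of its target is a direct summand of an object in its image.

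**Throughout, $A,B,C$ are left and right coherent rings, $C$ is a subring of $A$ and of $B$, and $\Lambda=A*_CB$ is the pushout of rings.** Put $\bar A=A/C$ and $\bar B=B/C$. A *word* is a tensor product over $C$ whose factors are alternately $\bar A$ and $\bar B$, starting with either. The empty word is $C$.

**Definition.** The amalgam is *admissible*, with bound $d$, if:

- **(H1)** $\operatorname{Tor}^C_{i}(V,W)=0$ for $i>0$ whenever $V$, $W$ and their concatenation are words;
- **(H2)** every word has flat dimension at most $d$ as a left and as a right $C$-module.

It is *pure* if each inclusion $R\subset S$ among $C\subset A\subset\Lambda$ and $C\subset B\subset\Lambda$ is a pure monomorphism of left and of right $R$-modules.

Condition (H1) holds if $\bar A$ and $\bar B$ are right flat. Condition (H2) holds if $C$ has finite global dimension. Lemma 3.2 gives two sources of pure amalgams:

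- *Flat amalgams*, where $\bar A$ and $\bar B$ are flat on both sides. These are admissible with $d=0$, and include all amalgams over a semisimple ring.
- Admissible amalgams in which $C$ is a $C$-bimodule summand of $A$ and of $B$.

### 1.3. Results

Write $F_R=\Lambda\otimes^{\mathbf L}_R-$ for $R=A,B,C$, and put $F(X,Y)=F_AX\oplus F_BY$. For $R=A,B,\Lambda$, let $\mathcal I_R\subset\mathsf D^b(R)$ be the thick subcategory generated by the complexes $R\otimes_C^{\mathbf L}Z$ with $Z\in\operatorname{mod}C$.

Modules over the ring
$$T=\begin{pmatrix}A&A&0\\0&C&0\\0&B&B\end{pmatrix}$$
are diagrams $(X,Z,Y)=(X\leftarrow Z\to Y)$. Here $X,Z,Y$ are modules over $A,C,B$ respectively, and the maps are $C$-linear. Put
$$K_A(Z)=(A\otimes_C^{\mathbf L}Z,\ Z,\ 0),\qquad K_B(Z)=(0,\ Z,\ B\otimes_C^{\mathbf L}Z).$$
Let $\mathcal K\subset\mathsf D^b(T)$ be the thick subcategory generated by these objects for $Z\in\operatorname{mod}C$.

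**Theorem A.** *Let the amalgam be admissible.*

1. *There are equivalences up to summands*
$$\mathsf D^b(T)/\mathcal K\to\mathsf D^b(\Lambda),\qquad \mathsf D_{\rm sg}(T)/\operatorname{thick}(\mathcal K)\to\mathsf D_{\rm sg}(\Lambda).$$
2. *$F$ induces an equivalence up to summands*
$$\mathsf D^b(A)/\mathcal I_A\times\mathsf D^b(B)/\mathcal I_B\to\mathsf D^b(\Lambda)/\mathcal I_\Lambda .$$
3. *The functor $F:\mathsf D_{\rm sg}(A)\times\mathsf D_{\rm sg}(B)\to\mathsf D_{\rm sg}(\Lambda)$ is an equivalence up to summands if and only if*

   **(R)** *$A\otimes^{\mathbf L}_CZ$ and $B\otimes_C^{\mathbf L}Z$ are perfect for all $Z\in\operatorname{mod}C$.*

Condition (R) holds whenever $C$ has finite global dimension. The second quotient in (1) is the usual model for the homotopy pushout of $\mathsf D_{\rm sg}(A)\leftarrow\mathsf D_{\rm sg}(C)\to\mathsf D_{\rm sg}(B)$. We use only the explicit form stated above.

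For $X\in\operatorname{Gproj}A$, let $\Gamma_A=\operatorname{End}_A(A\oplus X)^{\rm op}$, with idempotents $e,p$ given by the two summands. For $Y\in\operatorname{Gproj}B$, define $\Gamma_B$, with idempotents $e,q$, in the same way. Their *gluing along $C$* is the ring generated by $\Gamma_A$ and $\Gamma_B$, without identifying their units, subject to two conditions. The copies of $C$ in $e\Gamma_Ae=A$ and $e\Gamma_Be=B$ are identified, and $e,p,q$ are orthogonal idempotents with sum $1$.

**Theorem B.** *Let the amalgam be admissible with bound $d$, and pure.*

1. *We have $g(C)\le g(A)+d$ and*
$$\max\{g(A),g(B)\}-d\ \le\ g(\Lambda)\ \le\ \max\{g(A),g(B),g(C)+1\}.$$
*In particular, $g(\Lambda)$ is finite if and only if $g(A)$ and $g(B)$ are.*
2. *The functor $F:\mathsf D_{\rm def}(A)\times\mathsf D_{\rm def}(B)\to\mathsf D_{\rm def}(\Lambda)$ is an equivalence up to summands if and only if $\mathcal I_A\subset\mathcal G_A$ and $\mathcal I_B\subset\mathcal G_B$. This holds whenever $C$ is noetherian and Gorenstein.*
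3. *If* (R) *holds, then $F:\underline{\rm Gproj}\,A\times\underline{\rm Gproj}\,B\to\underline{\rm Gproj}\,\Lambda$ is an equivalence up to summands. Moreover, $\Lambda$ is CM-finite (respectively CM-free) if and only if $A$ and $B$ are.*
4. *If* (R) *holds, then for all $X\in\operatorname{Gproj}A$ and $Y\in\operatorname{Gproj}B$ the ring $\operatorname{End}_\Lambda(\Lambda\oplus F_AX\oplus F_BY)^{\rm op}$ is the gluing of $\Gamma_A$ and $\Gamma_B$ along $C$. In particular, in the CM-finite case, the Cohen–Macaulay Auslander ring of $\Lambda$ is the gluing of those of $A$ and $B$.*

**Theorem C.** *The words "up to summands" can be deleted from Theorems A and B in each of the following cases:*

1. *$A,B,\Lambda$ are finite-dimensional algebras over a field and $C$ is a subalgebra;*
2. *$C$ is left noetherian and $\bar A,\bar B$ are right flat. In this case $\Lambda$ is left coherent.*

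For quivers this gives the following statement.

**Corollary D.** *Let $A=kQ_A/I_A$ and $B=kQ_B/I_B$ be finite-dimensional bound quiver algebras over a field $k$. Glue $Q_A$ and $Q_B$ along a common subquiver $\Delta$ without oriented cycles, obtaining $Q$, and put $\Lambda=kQ/\langle I_A,I_B\rangle$. Suppose that $I_A$ and $I_B$ are generated by linear combinations of paths whose first arrows are not in $\Delta$.*

*Then $\Lambda$, which may be infinite-dimensional, is left coherent. Each of $\mathsf D_{\rm sg}(\Lambda)$, $\underline{\rm Gproj}\,\Lambda$ and $\mathsf D_{\rm def}(\Lambda)$ is equivalent to the product of the corresponding categories for $A$ and $B$. All conclusions of Theorem B hold, with $d=1$, and with $d=0$ if $\Delta$ has no arrows.*

The condition on the relations is empty when $\Delta$ has no arrows. Lu's setting is the case where $\Delta$ is one vertex and $\dim_k\Lambda<\infty$.

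Thus the results are new in four respects. The common subring need not be semisimple, or even of finite global dimension. The ring $\Lambda$ need not be finite over $A$ and $B$. The splitting criteria are necessary and sufficient. Finally, the singularity category is computed even when it does not split.

Lu's proof uses restriction as an inverse to induction. Here restriction does not preserve finite generation, and we replace it by an approximation argument.

## 2. Two lemmas on triangulated categories

Both lemmas are of a standard kind. Subcategories are full and closed under isomorphisms.

**Lemma 2.1.** *Let $H:\mathcal T\to\mathcal T'$ be an equivalence up to summands.*

(a) *For $M\in\mathcal T'$, the object $M\oplus M[1]$ lies in the essential image of $H$.*

(b) *For a triangulated subcategory $\mathcal S\subset\mathcal T$, the functor $\mathcal T/\mathcal S\to\mathcal T'/\operatorname{thick}(H\mathcal S)$ is an equivalence up to summands. It is an equivalence if $H$ is.*

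*Proof.* (a) Write $HN\cong M\oplus M'$. The endomorphism $0\oplus1$ comes from an endomorphism of $N$, and its cone is $M\oplus M[1]$.

(b) The objects of $\operatorname{thick}(H\mathcal S)$ are the summands of objects of $H\mathcal S$. So every morphism from $H\mathcal T$ to such an object factors through $H\mathcal S$. This is Verdier's criterion for full faithfulness on quotients. The assertions about objects are clear. ∎

For a triangulated subcategory $\mathcal S\subset\mathsf D^b(R)$, let $\widehat{\mathcal S}$ consist of those $U\in\mathsf D(R)$ such that every morphism $N\to U$ with $N\in\mathsf D^b(R)$ factors through an object of $\mathcal S$.

**Lemma 2.2.**

(a) *$\widehat{\mathcal S}$ is a triangulated subcategory containing $\mathcal S$.*

(b) *Let $(U_j)$ be a filtered system of complexes in $\widehat{\mathcal S}$ whose cohomology vanishes below a fixed degree. Then $\varinjlim U_j\in\widehat{\mathcal S}$.*

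(c) *Let $R'$ be left coherent, and let $G$ be an $R$-$R'$-bimodule of finite right flat dimension. Suppose that $G\otimes^{\mathbf L}_{R'}Z\in\mathcal S$ for all $Z\in\operatorname{mod}R'$. Then $G\otimes^{\mathbf L}_{R'}Z\in\widehat{\mathcal S}$ for every $Z\in\mathsf D(R')$ with bounded cohomology.*

*Proof.* (a) Only closure under extensions needs proof. Take a triangle $U'\to U\to U''\to$ with $U',U''\in\widehat{\mathcal S}$, and a morphism $f:N\to U$ with $N\in\mathsf D^b(R)$. The composite $N\to U''$ factors through some $S''\in\mathcal S$. Complete $N\to S''$ to a triangle $N'\to N\to S''\to$. There is a map $N'\to U'$ compatible with $f$, and it factors through some $S'\in\mathcal S$. Then $f$ factors through the homotopy pushout of $S'\leftarrow N'\to N$. This is an extension of $S''$ by $S'$, so it lies in $\mathcal S$.

(b) After truncation, all $U_j$ vanish below a fixed degree. Let $P$ be a right bounded complex of finitely generated projectives. Each term of the complex $\operatorname{Hom}_R(P,U_j)$ is a finite sum, over an index set independent of $j$. Hence $\operatorname{Hom}_{\mathsf D(R)}(P,-)$ commutes with this colimit.

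(c) By (a) we may assume that $Z$ is a module. Write $Z=\varinjlim Z_j$ with $Z_j$ finitely presented. Resolve each module by taking the free module on its underlying set, passing to the kernel, and iterating. This resolution is functorial and commutes with filtered colimits. Tensor it with $G$ and apply (b). ∎

## 3. A filtration of the amalgam

In Sections 3–5 the amalgam is admissible. The hypotheses are symmetric in $A$ and $B$, and also under passage to opposite rings.

Put $R_n=A$ for odd $n$ and $R_n=B$ for even $n$. Put $W_1=C$ and $W_{n+1}=\bar R_{n+1}\otimes_CW_n$. In the flat case, filtrations of the following kind go back to Cohn [Co]. Our proof by iterated pushouts is an algebraic analogue of Wärn's zigzag construction [Wr].

**Lemma 3.1.** *The map $A\to\Lambda$ is injective. There is a chain $0=L_0\subset L_1=A\subset L_2\subset\cdots$ with union $\Lambda$, where $L_n$ is an $R_n$-$A$-subbimodule, such that the quotients $\bar L_n=L_n/L_{n-1}$ satisfy:*

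(a) *$\bar L_n\cong W_n\otimes_CA$;*

(b) *$\operatorname{Tor}^C_{>0}(R_{n+1},\bar L_n)=0$, and multiplication gives an isomorphism $R_{n+1}\otimes_C\bar L_n\cong L_{n+1}/L_{n-1}$;*

(c) *$\bar L_n$, $\Lambda$ and $\Lambda/A$ have flat dimension at most $d$ as right $A$-modules.*

*Proof.* By (H1), $\operatorname{Tor}^C_{>0}(W_n,\bar A)=0$. Therefore $\operatorname{Tor}^C_{>0}(W_n,A)=0$, and
$$0\to W_n\to W_n\otimes_CA\to W_n\otimes_C\bar A\to0$$
is exact. By (H1) again, $\operatorname{Tor}^C_{>0}(\bar R_{n+1},-)$ vanishes on both ends. Hence
$$\operatorname{Tor}^C_{>0}(\bar R_{n+1},W_n\otimes_CA)=0=\operatorname{Tor}^C_{>0}(R_{n+1},W_n\otimes_CA).\tag{3.1}$$

We first construct the $L_n$ abstractly, together with $C$-$A$-bimodule injections $L_{n-1}\to L_n$ satisfying (a). Start with $L_0=0$ and $L_1=A$. Given $L_{n-1}\subset L_n$, put $R=R_{n+1}=R_{n-1}$, and let $L_{n+1}$ be the pushout of the $R$-$A$-bimodule maps
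$$L_{n-1}\longleftarrow R\otimes_CL_{n-1}\longrightarrow R\otimes_CL_n .$$
By (3.1) the right-hand map is injective. So we obtain an exact sequence of $R$-$A$-bimodules
$$0\to L_{n-1}\to L_{n+1}\to R\otimes_C\bar L_n\to0 .$$
Define $L_n\to L_{n+1}$ by $x\mapsto1\otimes x$. This is the identity on $L_{n-1}$, and it induces the canonical map $\bar L_n\to R\otimes_C\bar L_n$. By (3.1) the latter is injective, with cokernel $W_{n+1}\otimes_CA$. This completes the induction and proves (a) and (b).

The union $L$ is a left $A$-module through the odd terms and a left $B$-module through the even terms. The two actions agree on $C$, so $L$ is a $\Lambda$-$A$-bimodule.

Let $M$ be a $\Lambda$-module. By the pushout property, an $A$-linear map $f_1:L_1\to M$ extends uniquely to a compatible family of $R_n$-linear maps $f_n:L_n\to M$, through $f_{n+1}(r\otimes x)=rf_n(x)$. Thus $L$ is the free $\Lambda$-module on $1\in L_1$, and $\lambda\mapsto\lambda\cdot1$ is a bimodule isomorphism $\Lambda\to L$.

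Finally, tensoring a flat resolution of the right $C$-module $W_n$ with $A$ gives a flat resolution of $\bar L_n$. Flat dimension at most $d$ is preserved by extensions and filtered unions. This proves (c). ∎

By symmetry, $\Lambda$ has flat dimension at most $d$ over $A$ and over $B$ on both sides. It therefore has flat dimension at most $2d$ over $C$. In particular, all derived induction functors in Section 1 preserve $\mathsf D^b$.

**Lemma 3.2.** *The amalgam is pure if it is flat, or if $C$ is a $C$-bimodule summand of $A$ and of $B$.*

*Proof.* In the flat case all words are flat on both sides, so $d=0$. All four inclusions then have flat cokernels, and so are pure.

In the second case, suppose inductively that $L_n=L_{n-1}\oplus\bar L_n$ as a $C$-$A$-bimodule. The pushout gives
$$L_{n+1}=L_{n-1}\oplus(R_{n+1}\otimes_C\bar L_n)=L_n\oplus(\bar R_{n+1}\otimes_C\bar L_n).$$
So $A$ is a summand of the right $A$-module $\Lambda$. The remaining assertions follow by symmetry. ∎

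## 4. Singularity categories

The use of a triangular matrix ring to study an amalgam is due to Schofield; see [Ra]. Let $\Psi M=(M,M,M)$, with identity maps. This is an exact functor from $\Lambda$-modules to $T$-modules. Its left adjoint is
$$\Phi_0(X,Z,Y)=\operatorname{coker}\bigl(\Lambda\otimes_CZ\to(\Lambda\otimes_AX)\oplus(\Lambda\otimes_BY)\bigr),$$
where the map is induced by the two structure maps, with opposite signs. Let $\Phi=\Phi_0(T)\otimes_T^{\mathbf L}-$ be its left derived functor. It is left adjoint to $\Psi:\mathsf D(\Lambda)\to\mathsf D(T)$.

The module $T$ is the direct sum of $(A,0,0)$, $(A,C,B)$ and $(0,0,B)$. So the kernel of a map between finitely generated projective $T$-modules has finitely generated components, and is therefore finitely generated. Thus $T$ is left coherent, and $\operatorname{mod}T$ consists of the triples with finitely presented components.

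On each of the three summands of $T$, the map defining $\Phi_0$ is injective with cokernel $\Lambda$. Also, projective $T$-modules have projective components. Taking projective resolutions therefore gives, for right bounded complexes, a triangle
$$F_CZ\to F_AX\oplus F_BY\to\Phi(X,Z,Y)\to .\tag{4.1}$$
It follows that $\Phi_0(T)$ has finite right flat dimension over $T$, that $\Phi$ preserves $\mathsf D^b$, and that $\Phi K_A=0=\Phi K_B$.

Define $T$-$A$-subbimodules of $\Psi\Lambda$ by
$$E_n=(L_n,L_{n-1},L_{n-1})\quad(n\text{ odd}),\qquad E_n=(L_{n-1},L_{n-1},L_n)\quad(n\text{ even}).$$
They form an increasing chain with union $\Psi\Lambda$, starting at $E_1=(A,0,0)$. Lemma 3.1(b) says that
$$E_{n+1}/E_n\cong K_{R_{n+1}}(\bar L_n),\tag{4.2}$$
where the derived and underived tensor products agree.

The next lemma is a derived form of the Mayer–Vietoris presentations of [Di, Wa].

**Lemma 4.1.** *The counit $\Phi\Psi\to\operatorname{id}$ is an isomorphism. In particular, for every $\Lambda$-module $M$ there is a triangle*
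$$F_CM\to F_AM\oplus F_BM\to M\to .\tag{4.3}$$

*Proof.* By (4.2), $\Phi$ kills every $E_n/E_1$. Since Tor commutes with filtered colimits, it kills $\Psi\Lambda/E_1$. Thus $\Lambda=\Phi E_1\to\Phi\Psi\Lambda$ is an isomorphism. Its composite with the counit is the identity, so the counit is invertible at $\Lambda$. Both functors preserve coproducts, so the counit is invertible everywhere. ∎

**Lemma 4.2.** *Let $X\in\mathsf D^b(A)$.*

(a) *The cone of the unit $(X,0,0)\to\Psi\Phi(X,0,0)$ lies in $\widehat{\mathcal K}$.*

(b) *$(\Lambda/A)\otimes_A^{\mathbf L}X$ lies in $\widehat{\mathcal I_A}$, and the restriction of $F_AX$ to $B$ lies in $\widehat{\mathcal I_B}$.*

*The same statements hold with $A$ and $B$ interchanged.*

*Proof.* Represent $X$ by a right bounded complex $P$ of finitely generated projectives. The unit is the inclusion $E_1\otimes_AP\to\Psi\Lambda\otimes_AP$. Its cokernel is the union of the complexes $U_n=(E_n/E_1)\otimes_AP$. By Lemma 3.1(c), their cohomology vanishes below a degree independent of $n$.

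By (4.2), $U_{n+1}/U_n\cong K_{R_{n+1}}(\bar L_n\otimes_AP)$. No further resolution is needed here: the terms of $\bar L_n\otimes_AP$ lie in $\operatorname{add}\bar L_n$, so Lemma 3.1(b) applies to them. The complex $\bar L_n\otimes_AP$ has bounded cohomology. Hence $U_{n+1}/U_n\in\widehat{\mathcal K}$ by Lemma 2.2(c), applied to the bimodule $K_{R_{n+1}}(C)$. Lemma 2.2(a) and (b) now prove (a).

For (b), filter $\Lambda/A$ by the $L_n/L_1$ with $n$ odd, and filter $\Lambda$ by the $L_n$ with $n$ even. The subquotients have the form $A\otimes_C\bar L_m$ and $B\otimes_C\bar L_m$ respectively. The same argument applies. ∎

### Proof of Theorem A

**(1)** Since $\Phi\mathcal K=0$, for $N,N'\in\mathsf D^b(T)$ we have a map
$$\operatorname{Hom}_{\mathsf D^b(T)/\mathcal K}(N,N')\to\operatorname{Hom}_{\mathsf D(\Lambda)}(\Phi N,\Phi N')=\operatorname{Hom}_{\mathsf D(T)}(N,\Psi\Phi N').\tag{4.4}$$
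Suppose first that the cone $U$ of the unit $\eta:N'\to\Psi\Phi N'$ lies in $\widehat{\mathcal K}$.

Given $h:N\to\Psi\Phi N'$, the composite $N\to U$ factors through some $K\in\mathcal K$. Complete $N\to K$ to a triangle $N''\xrightarrow{s}N\to K\to$. Then $hs=\eta f$ for some $f:N''\to N'$, and the fraction $fs^{-1}$ maps to $h$. So (4.4) is surjective.

If a fraction $fs^{-1}$ maps to zero, then $\eta f=0$. Hence $f$ factors through $U[-1]$, and therefore through $\mathcal K$. So (4.4) is injective.

The objects $N'$ for which (4.4) is bijective for all $N$ form a triangulated subcategory containing $\mathcal K$. By Lemma 4.2(a), it contains all $(X,0,0)$ and $(0,0,Y)$. The triangles
$$(A\otimes_C^{\mathbf L}Z,0,0)\to K_A(Z)\to(0,Z,0)\to,\qquad (X,0,Y)\to(X,Z,Y)\to(0,Z,0)\to$$
show that it contains $\operatorname{mod}T$. Thus $\mathsf D^b(T)/\mathcal K\to\mathsf D^b(\Lambda)$ is fully faithful.

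Let $\mathcal S$ be its essential image, and let $M\in\mathsf D^b(\Lambda)$. Lemma 4.1 and Lemma 2.2(c), with $R'=T$, give $M\cong\Phi\Psi M\in\widehat{\mathcal S}$. So the identity of $M$ factors through $\mathcal S$. This proves the first assertion. The second follows from Lemma 2.1(b), since $\Phi T\cong\Lambda^3$.

**(2)** The functor $\pi:\mathsf D^b(T)\to\mathsf D^b(A)\times\mathsf D^b(B)$ given by $(X,Z,Y)\mapsto(X,Y)$ has the fully faithful left adjoint $(X,Y)\mapsto(X,0,Y)$. Hence $\pi$ is the Verdier quotient by its kernel $\mathcal Z$, which is generated by the modules $(0,Z,0)$.

The objects $\pi(\mathcal K)$ generate $\mathcal I_A\times\mathcal I_B$ as a thick subcategory. Therefore
$$\mathsf D^b(T)/\operatorname{thick}(\mathcal K,\mathcal Z)\simeq\mathsf D^b(A)/\mathcal I_A\times\mathsf D^b(B)/\mathcal I_B .$$
By (4.1), $\Phi(0,Z,0)=F_CZ[1]$ and $\Phi(X,0,Y)=F(X,Y)$. In particular $\operatorname{thick}(\Phi\mathcal Z)=\mathcal I_\Lambda$. Now apply (1) and Lemma 2.1(b).

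**(3)** If (R) holds, then $\mathcal I_R=\operatorname{perf}R$ for $R=A,B,\Lambda$, and (2) applies.

Conversely, $F$ sends both $(A\otimes_C^{\mathbf L}Z,0)$ and $(0,B\otimes_C^{\mathbf L}Z)$ to $F_CZ$. If $F$ is fully faithful, these objects are isomorphic in the product category. Hence both are zero, which is (R). ∎

### Proof of Theorem C

We show that $\Phi:\mathsf D^b(T)\to\mathsf D^b(\Lambda)$ is essentially surjective. All functors obtained from it by passing to quotients are then essentially surjective too. This covers Theorem A and Theorem B(2). Theorem B(3) is dealt with in its proof below.

In case (1), $\Psi$ preserves $\mathsf D^b$, and Lemma 4.1 applies.

For case (2) we follow the idea of Waldhausen's finite Mayer–Vietoris presentations. The coherence assertion goes back to [Wa, Åb]. By Lemma 3.1(a), $\Lambda$ is right flat over $A$ and $B$, and hence over $C$.

Let $M$ be a finitely presented $\Lambda$-module. The coefficients of its relations are sums of products of elements of $A\cup B$. Introduce a new generator for each partial product applied to an old generator. This gives a finite presentation, on $r$ generators say, in which each relation lies in $A^r$ or in $B^r$.

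Let $Z\subset M$ be the image of $C^r$. The kernel $Z_0$ of $C^r\to Z$ is finitely generated because $C$ is left noetherian. Let $X$ be the quotient of $A^r$ by the submodule generated by $Z_0$ and the chosen relations in $A^r$. Define $Y$ similarly. Then $N=(X,Z,Y)$ lies in $\operatorname{mod}T$, it maps to $\Psi M$, and $\Phi_0N\cong M$.

By flatness and (4.3), the composite
$$\Lambda\otimes_CZ\to\Lambda\otimes_CM\to(\Lambda\otimes_AM)\oplus(\Lambda\otimes_BM)$$
is injective. It factors through the first map of (4.1), which is therefore injective. So $M\cong\Phi N\in\mathsf D^b(\Lambda)$.

Thus every finitely presented $\Lambda$-module has a resolution by finitely generated projectives, and $\Lambda$ is left coherent. The essential image of $\Phi$ is triangulated by Theorem A(1) and contains $\operatorname{mod}\Lambda$. So it is all of $\mathsf D^b(\Lambda)$. ∎

## 5. Gorenstein properties

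We use two elementary facts, and their left–right mirror images.

**(i)** If $P$ is an acyclic complex of flat modules and $V$ is a right module of finite flat dimension, then $V\otimes P$ is acyclic. This follows by induction on the flat dimension.

**(ii)** If $V\subset V'$ is a pure inclusion of right modules and $P$ is any complex, then $H(V\otimes P)\to H(V'\otimes P)$ is injective. Indeed, $H_n(V\otimes P)$ embeds naturally in $V\otimes\operatorname{coker}(P_{n+1}\to P_n)$.

We write $(-)^*$ for the dual with values in the relevant ring.

**Lemma 5.1.** *Let $R\subset S$ be rings, with $R$ left and right coherent and $S$ of finite flat dimension over $R$ on both sides.*

(a) *If $X\in\operatorname{Gproj}R$, then $S\otimes^{\mathbf L}_RX=S\otimes_RX\in\operatorname{Gproj}S$.*

(b) *Suppose that $R\subset S$ is pure on both sides. If $X\in\mathsf D^b(R)$ and $S\otimes_R^{\mathbf L}X\in\mathcal G_S$, then $X$ is isomorphic in $\mathsf D_{\rm sg}(R)$ to an object of $\operatorname{Gproj}R$. In particular $X\in\mathcal G_R$.*

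*Proof.* (a) Let $P$ be a totally acyclic complex of finitely generated projectives. By (i), both $S\otimes_RP$ and its dual $P^*\otimes_RS$ are acyclic.

(b) Every $M\in\mathcal G_S$ satisfies $\operatorname{Hom}(M,S[i])=0$ for $i\gg0$, and its derived biduality map is invertible. Indeed, these conditions define a thick subcategory containing $\operatorname{Gproj}S$.

Replacing $X$ by a high syzygy changes it only by a shift in $\mathsf D_{\rm sg}(R)$. So we may assume that $X$ is a module, with a resolution $P_\bullet$ by finitely generated projectives, such that $S\otimes_RP_\bullet$ resolves $M=S\otimes_RX$ and $\operatorname{Ext}_S^{>0}(M,S)=0$. Derived biduality then says
$$M\xrightarrow{\ \sim\ }M^{**},\qquad\operatorname{Ext}^{>0}_{S^{\rm op}}(M^*,S)=0.\tag{5.1}$$

The complex $P_\bullet^*\otimes_RS$ computes $\operatorname{Ext}_S(M,S)$. So (ii) gives $\operatorname{Ext}_R^{>0}(X,R)=0$. By right coherence, $X^*$ has a resolution $P'_\bullet$ by finitely generated projectives. Splicing gives an acyclic complex
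$$D:\quad\cdots\to P_1'\to P_0'\to P_0^*\to P_1^*\to\cdots .$$
By (i), $D\otimes_RS$ is acyclic, so $P'_\bullet\otimes_RS$ resolves $M^*$. By (5.1), the dual complex $(D\otimes_RS)^*=S\otimes_RD^*$ is acyclic. By (ii), $D^*$ is acyclic. Thus $D^*$ is totally acyclic, and $X=\operatorname{coker}(P_1\to P_0)$ is Gorenstein projective. ∎

**Lemma 5.2.** *Let $X\in\operatorname{Gproj}A$, and let $U$ be an $A$-module lying in $\widehat{\operatorname{perf}A}$. Then the evaluation map $X^*\otimes_AU\to\operatorname{Hom}_A(X,U)$ is bijective.*

*Proof.* Let $G\in\operatorname{Gproj}A$. Any map $G\to U$ factors in $\mathsf D(A)$ as $G\to P\to U$, where $P$ is a bounded cochain complex of finitely generated projectives. The second arrow is represented by a chain map, which kills $P^{>0}$. So we may assume $P^{>0}=0$. Since $\operatorname{Ext}_A^{>0}(G,A)=0$, we have $\operatorname{Hom}_{\mathsf D(A)}(G,P/P^0)=0$. Hence $G\to U$ factors through the projective module $P^0$.

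Now let $D$ be a totally acyclic complex of finitely generated projectives with $X=\operatorname{coker}(D_1\to D_0)$. A cocycle $D_i\to U$ in $\operatorname{Hom}_A(D,U)$ induces a map on $G=\operatorname{coker}(D_{i+1}\to D_i)$. This map factors through a finitely generated projective, so it extends along $G\subset D_{i-1}$. Thus $\operatorname{Hom}_A(D,U)=D^*\otimes_AU$ is acyclic. Consequently
$$\operatorname{coker}(D_{-2}^*\otimes U\to D_{-1}^*\otimes U)\longrightarrow\ker(D_0^*\otimes U\to D_1^*\otimes U)$$
is bijective. This is the evaluation map. ∎

### Proof of Theorem B

**(1)** Let $R\subset S$ be one of the four pure inclusions, and let $I$ be an injective $R$-module. By purity, $I$ embeds in $S\otimes_RI$, and hence in an injective $S$-module $J$. This embedding splits over $R$. Therefore
$$\operatorname{fd}_RI\le\operatorname{fd}_RJ\le\operatorname{fd}_SJ+d .$$
The same holds for right modules, so $g(R)\le g(S)+d$.

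For the upper bound, let $J$ be an injective $\Lambda$-module and let $R\in\{A,B,C\}$. Since
$$\operatorname{Ext}^i_R(-,J)\cong\operatorname{Hom}_\Lambda(\operatorname{Tor}_i^R(\Lambda,-),J),$$
the module $J$ has a finite injective coresolution over $R$. Induction on its length gives $\operatorname{fd}_RJ\le g(R)$. For each right $\Lambda$-module $V$, the triangle (4.3) yields an exact sequence
$$\operatorname{Tor}_i^A(V,J)\oplus\operatorname{Tor}_i^B(V,J)\to\operatorname{Tor}_i^\Lambda(V,J)\to\operatorname{Tor}_{i-1}^C(V,J).$$
This gives the required bound on $\operatorname{fd}_\Lambda J$. Right modules are treated symmetrically.

**(2)** The functor is defined by Lemma 5.1(a). Necessity follows exactly as in Theorem A(3).

Suppose that $\mathcal I_A\subset\mathcal G_A$ and $\mathcal I_B\subset\mathcal G_B$. Put $\mathcal G'=\operatorname{thick}(F_A\mathcal G_A,F_B\mathcal G_B)$, so that $\mathcal I_\Lambda\subset\mathcal G'\subset\mathcal G_\Lambda$. Let $M\in\mathcal G_\Lambda$. By Theorem A(2) and Lemma 2.1(a), there are $X\in\mathsf D^b(A)$ and $Y\in\mathsf D^b(B)$ with
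$$M\oplus M[1]\cong F_AX\oplus F_BY\quad\text{in }\mathsf D^b(\Lambda)/\mathcal I_\Lambda .$$
Then $F_AX$ and $F_BY$ lie in $\mathcal G_\Lambda$. Lemma 5.1(b) gives $X\in\mathcal G_A$ and $Y\in\mathcal G_B$, so $M\in\mathcal G'$. Thus $\mathcal G'=\mathcal G_\Lambda$, and the assertion follows from Theorem A(2) and Lemma 2.1(b).

If $C$ is noetherian and Gorenstein, then $\mathcal G_C=\mathsf D^b(C)$ by Buchweitz's theorem [Bu, Theorem 4.4.1]. Lemma 5.1(a), applied to $C\subset A$ and $C\subset B$, then gives the two inclusions.

**(3)** By Theorem A(3) and Lemma 5.1(a), $F$ restricts to a fully faithful functor between the stable categories.

Let $M\in\operatorname{Gproj}\Lambda$. In $\mathsf D_{\rm sg}(\Lambda)$ we have $M\oplus M[1]\cong F(X,Y)$ for some $X,Y$. In the cases of Theorem C we may instead take $M\cong F(X,Y)$. By Lemma 5.1(b), $X$ and $Y$ can be chosen to be Gorenstein projective modules. This proves the first assertion, and its strengthening in Theorem C. It also shows that
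$$M\in\operatorname{add}(\Lambda\oplus F_AX\oplus F_BY)\quad\text{for some }X\in\operatorname{Gproj}A,\ Y\in\operatorname{Gproj}B.\tag{5.2}$$
Hence $\Lambda$ is CM-finite if $A$ and $B$ are.

Conversely, let $\operatorname{Gproj}\Lambda=\operatorname{add}M$, and choose $X,Y$ as in (5.2). For $X'\in\operatorname{Gproj}A$, the object $F(X',0)$ is a stable retract of a finite sum of copies of $F(X,Y)$. Full faithfulness gives $X'\in\operatorname{add}(A\oplus X)$. So $A$ is CM-finite, and likewise $B$. The CM-free assertion holds because a ring is CM-free exactly when its stable category of Gorenstein projectives is zero.

**(4)** Let $\Gamma$ be the gluing, and put $\Gamma_\Lambda=\operatorname{End}_\Lambda(\Lambda\oplus F_AX\oplus F_BY)^{\rm op}$. The induction functors define a ring homomorphism $\theta:\Gamma\to\Gamma_\Lambda$ respecting $e,p,q$. We show that it is bijective on each of the nine corners.

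The corners of $\Gamma_A$ are
$$e\Gamma_Ae=A,\quad e\Gamma_Ap=X,\quad p\Gamma_Ae=X^*,\quad p\Gamma_Ap=\operatorname{End}_A(X)^{\rm op},$$
and similarly for $\Gamma_B$. The ring $\Gamma$ is additively generated by products of elements of these corners with matching idempotents. Two adjacent factors meeting at $p$ both lie in $\Gamma_A$ and can be multiplied there. The same holds for $q$ and $\Gamma_B$. So we need only products in which all adjacent factors meet at $e$.

Multiplication therefore gives surjections
$$\Lambda\to e\Gamma e,\qquad\Lambda\otimes_AX\to e\Gamma p,\qquad X^*\otimes_A\Lambda\to p\Gamma e,$$
$$X^*\otimes_A\Lambda\otimes_BY\to p\Gamma q,\qquad \Pi\to p\Gamma p,$$
where $\Pi$ is the pushout of the abelian groups
$$\operatorname{End}_A(X)\longleftarrow X^*\otimes_AX\longrightarrow X^*\otimes_A\Lambda\otimes_AX .$$
The other four corners are obtained by symmetry. It suffices to show that the composite of each of these surjections with $\theta$ is bijective.

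For the first two this is clear. By adjunction, the next two composites are the evaluation maps $X^*\otimes_AU\to\operatorname{Hom}_A(X,U)$ for $U=F_BB$ and $U=F_BY$. By (R), $\mathcal I_A=\operatorname{perf}A$. So these maps are bijective by Lemmas 4.2(b) and 5.2.

For the last composite, put $U=(\Lambda/A)\otimes_AX$. By (i) and Lemma 3.1(c), $\operatorname{Tor}^A_{>0}(\Lambda/A,X)=0$. Hence $0\to X\to F_AX\to U\to0$ is exact, and $U\in\widehat{\operatorname{perf}A}$ by Lemma 4.2(b). We obtain a commutative diagram with exact rows:
$$\begin{array}{ccccccccc}
&&\operatorname{End}_A(X)&\to&\Pi&\to&X^*\otimes_AU&\to&0\\
&&\|&&\downarrow&&\downarrow\\
0&\to&\operatorname{End}_A(X)&\to&\operatorname{Hom}_A(X,F_AX)&\to&\operatorname{Hom}_A(X,U).
\end{array}$$
The right vertical map is bijective by Lemma 5.2, so the middle one is bijective too. Its target is $\operatorname{End}_\Lambda(F_AX)$. Thus $\theta$ is an isomorphism.

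Finally, if $\operatorname{Gproj}A=\operatorname{add}(A\oplus X)$ and $\operatorname{Gproj}B=\operatorname{add}(B\oplus Y)$, then (5.2) shows that $\Gamma_\Lambda$ is a Cohen–Macaulay Auslander ring of $\Lambda$. ∎

## 6. Quivers and examples

### Proof of Corollary D

Taking products of $A$ and $B$ with copies of $k$ changes none of the invariants in question. So we may assume that $\Delta$ contains all vertices of $Q$. Put $C=k\Delta$, and let $C_0$ be the span of the vertices. We compose paths from right to left.

Let $V\subset kQ_A$ be spanned by the nontrivial paths whose first (rightmost) arrow is not in $\Delta$. Then $kQ_A=C\oplus J$, where $J=V\otimes_{C_0}C$ is the ideal spanned by the paths not contained in $\Delta$.

The ideal $I_A$ is spanned by elements $u\rho v$, where $u,v$ are paths and $\rho\in V$ is one of the given generators. Write $v=v'\delta$, with $\delta$ a path in $\Delta$ and $v'$ either trivial or in $V$. Then $u\rho v'\in I_A\cap V$. Hence $I_A=(I_A\cap V)\otimes_{C_0}C$.

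It follows that $A=C\oplus J/I_A$ as a $C$-bimodule, and that
$$\bar A\cong\bigl(V/(I_A\cap V)\bigr)\otimes_{C_0}C$$
is right projective. The same holds for $B$, and $\Lambda=A*_CB$ by its presentation.

The algebra $C$ is finite-dimensional and hereditary, and it is semisimple if $\Delta$ has no arrows. So the amalgam is admissible with the stated bound and satisfies (R). It is pure by Lemma 3.2. Theorems A, B and C(2) now apply. ∎

**Example 6.1 (an infinite-dimensional gluing).** Gluing two loops at their vertex is excluded in [Lu]. For $m,n\ge2$, Corollary D gives
$$\mathsf D_{\rm sg}\bigl(k\langle x,y\rangle/(x^m,y^n)\bigr)\simeq\underline{\operatorname{mod}}\,k[x]/(x^m)\times\underline{\operatorname{mod}}\,k[y]/(y^n).$$

**Example 6.2 (gluing a ring to itself).** Identifying vertices within one bound quiver algebra $A$ gives, up to Morita equivalence, the amalgam of $A$ with a product of matrix algebras over the span of the vertices. So this operation preserves $\mathsf D_{\rm sg}$, $\underline{\rm Gproj}$ and $\mathsf D_{\rm def}$, whether or not the result is finite-dimensional. This extends the gluing theorem of [LZ].

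Similarly, let $C$ be noetherian of finite global dimension. Let $\alpha,\beta:C\to A$ be embeddings whose cokernels are flat on both sides. The HNN extension $H$, obtained by adjoining a unit $t$ with $\alpha(c)t=t\beta(c)$, satisfies
$$M_2(H)\cong M_2(A)*_{C\times C}M_2(C),$$
where $C\times C$ embeds in $M_2(A)$ by $\operatorname{diag}(\alpha,\beta)$. This amalgam is flat. So the three categories for $H$ are equivalent to those for $A$.

**Example 6.3 (no splitting).** Let $H\le G$ be finite groups, with $\operatorname{char}k$ dividing $|H|$. Take $C=kH$, $A=kG$ and $B=\operatorname{End}_k(kH)$. Both $A$ and $B$ are projective on each side over the self-injective algebra $C$, so the amalgam is flat. Condition (R) fails for $Z=k$.

Since $B$ is semisimple, $\mathcal I_B=\mathsf D^b(B)$ and $\mathcal I_\Lambda=\operatorname{perf}\Lambda$. Theorems A(2) and C give
$$\mathsf D_{\rm sg}(\Lambda)\simeq\underline{\operatorname{mod}}\,kG\,\big/\operatorname{thick}\{kG\otimes_{kH}Z: Z\in\operatorname{mod}kH\}.$$

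**Example 6.4 (Tor-independence cannot be omitted).** This is an instance of the construction in [NRS]. Let $A$ have vertices $1,2,3$, arrows $s_i,x_i:i\to i+1$ for $i=1,2$, and relations $x_2x_1=0$ and $s_2x_1=x_2s_1$. Let $C$ be generated by the vertices and $s_1,s_2$. Embed $C$ in $B=M_3(k)$ as the triangular matrices.

Forming the amalgam inverts $s_1$ and $s_2$, so $\Lambda\cong M_3(k[x]/(x^2))$. The algebras $A,B,C$ have finite global dimension, so (H2) and (R) hold. But $\mathsf D_{\rm sg}(\Lambda)\ne0$, so Theorem A(3) fails without (H1).

**Example 6.5 (purity cannot be omitted).** Let $A$ have arrows $\sigma:1\to2$ and $\tau:2\to1$, with relation $\tau\sigma\tau=0$. Let $C$ be spanned by $e_1,e_2,\sigma$, and let $B=M_2(k)$ be obtained from $C$ by inverting $\sigma$.

Then $\bar A\cong Ce_1\otimes_ke_2C$ is a projective bimodule, and $\bar B=e_1\bar Be_2$ is spanned by $\sigma^{-1}$. Thus $\bar A\otimes_C\bar B=0=\bar B\otimes_C\bar A$. So the amalgam is admissible and satisfies (R). The algebra $\Lambda\cong M_2(k[x]/(x^2))$ is self-injective.

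However, $A$ is not Gorenstein. It is a Nakayama algebra whose projectives $Ae_1$ and $Ae_2$ have lengths $4$ and $3$. The injective module $Ae_1/\operatorname{soc}Ae_1$ has the simple module $S_2$ as its first syzygy. Its second syzygy is $U=\operatorname{rad}Ae_2$, and $\Omega U\cong U\neq0$. So Theorem A gives $\mathsf D_{\rm sg}(\Lambda)\simeq\mathsf D_{\rm sg}(A)$, while the conclusions of Theorem B(1) and B(2) fail.
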